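\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Optimal Inverse Branches and Piecewise Analytic Subactions:
a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be an expanding map of $[0,1]$ with two increasing analytic
onto branches, and let $A=\log g$ be an analytic twist potential.
Lopes, Oliveira and Smania showed that the calibrated subaction of $A$
is piecewise analytic if the maximizing probability is unique and
periodic and the turning point is eventually periodic.

We give a short proof which works directly with the calibration
equation. It needs neither uniqueness nor the hypothesis on the
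turning point, and it allows equality in the twist condition. If a
maximizing orbit has period $q$, there are at most $q+1$ analytic
pieces.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Given an expanding map $f$ of $I=[0,1]$ and a potential $A=\log g$,
let $m(A)$ be the supremum of $\int A\,d\nu$ over the $f$-invariant
probabilities $\nu$. Those which attain it are called maximizing.
They are usually studied through calibrated subactions, which arise,
for instance, as limits of $\frac1\beta\log\phi_\beta$ when
$\beta\to\infty$, where $\phi_\beta$ is the main eigenfunction of the
Ruelle operator of $\beta A$ (see \cite{CLT}).

A calibrated subaction may have corners even when $f$ and $A$ are
analytic. For linear expanding maps of the circle and smooth
potentials there are at most countably many \cite{Ga}. When is the
subaction made of finitely many analytic pieces?

Lopes, Oliveira and Smania \cite{LOS} gave sufficient conditions. They
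construct an analytic involution kernel from complex Ruelle operators
and pass to zero temperature by normal families. They then represent
the subaction by a duality formula involving a dual subaction and a
large deviation function. The same duality is used on the full shift
in \cite{CLO}, and many examples are computed in \cite{LOT} and
\cite{FLO}. Here we prove a stronger form of their theorem without
these tools. The proof consists of three short lemmas and quotes no
result from the literature.

\section{Definitions and the main result}

Fix $0<a<1$. The map $f$ has two increasing inverse branches,
$\psi_0$ from $I$ onto $[0,a]$ and $\psi_1$ from $I$ onto $[a,1]$. It
does not matter whether $f(a)$ is $0$ or $1$. We assume that $\psi_i$
and $A_i=A\circ\psi_i$ extend holomorphically from $(0,1)$ to a
neighborhood of $I$, and that $0<\psi_i'<1$ on $I$. This includes the
setting of \cite{LOS} in degree two. For small $r>0$ there are
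constants $\lambda$ and $L$ such that
\[
|\psi_i'|\le\lambda<1,\qquad |A_i'|\le L
\qquad\text{on } U=\{z\in\mathbb C:\operatorname{dist}(z,I)<r\}.
\]
Since $U$ is convex, $\lambda$ and $L$ are Lipschitz constants, and so
$\psi_i(U)\subset U$.

Subtracting a constant from $A$, we suppose that $m(A)=0$.

\begin{defi}
A \emph{calibrated subaction} is a continuous $V:I\to\mathbb R$ with
\begin{equation}\label{cal}
V=\max(B_0,B_1),\qquad\text{where } B_i=A_i+V\circ\psi_i .
\end{equation}
The branch $i$ is \emph{optimal at} $x$ if $V(x)=B_i(x)$.
\end{defi}

Let $\Sigma=\{0,1\}^{\mathbb N}$ be the space of words
$w=w_0w_1\ldots$, with the shift $\sigma$ and the lexicographic order.

\begin{defi}
An \emph{involution kernel} for $A$ is a continuous
$W:\Sigma\times I\to\mathbb R$ such that
\begin{equation}\label{ker}
A_{w_0}(x)+W(\sigma w,\psi_{w_0}(x))-W(w,x)
\quad\text{does not depend on } x .
\end{equation}
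We call $A$ \emph{weakly twist} if it has an involution kernel with
\begin{equation}\label{tw}
W(w',y)-W(w',x)\le W(w,y)-W(w,x)
\qquad\text{for } w<w',\ x<y .
\end{equation}
\end{defi}

The twist condition of \cite{LOS} is \eqref{tw} with strict inequality.

\begin{thm}\label{main}
Suppose that

a) $A$ is weakly twist,

b) some maximizing probability is carried by a periodic orbit $P$,
with $q$ points.

\noindent
Let $V$ be any calibrated subaction. Then there is $c\in I$ such that,
on each of the at most $q+1$ closed intervals into which
$c,f(c),\dots,f^{q-1}(c)$ divide $I$, the function $V$ coincides with
a function holomorphic on $U$.
\end{thm}

\medskip
\noindent{\bf Discussion of the assumptions}
\medskip

The main theorem of \cite{LOS} (Theorem 1.1 there) concludes that $V$
has finitely many analytic pieces. Besides a) and b), it assumes that
\eqref{tw} is strict, that the maximizing probability is unique, and
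that the turning point is eventually periodic. It is therefore
contained in Theorem \ref{main}.

It is important to allow equality in \eqref{tw}. On the interval there
is a pair of words for which equality is forced (Remark \ref{strict}),
so the strict condition, read literally, is never met. Our proof makes
no use of this fact. The weak condition does have examples, such as
the concave quadratic potentials for the doubling map
(Example \ref{ex}).

\medskip
\noindent{\bf Strategy of the proof and earlier work}
\medskip

If all points of an interval can follow the same sequence of optimal
branches, then iterating \eqref{cal} writes $V$ there as a convergent
series of holomorphic functions. By the twist condition the optimal
branch changes only once, at a point $c$. Choosing the optimal branch
then defines a contraction of the circle, broken at $c$, which
preserves the cyclic order. It permutes the $q$ gaps of $P$, and as a
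result at most $q$ points ever reach $c$.

Several ingredients are known. The series \eqref{delta} is the standard
formula for the involution kernel \cite{BLT}. The turning point, and
the idea that optimal words change along its orbit, come from
\cite{LOS}; Lemma \ref{mono} is a variant of the monotonicity argument
given there. A single change of branch is essentially Bousch's
Sturmian condition, and the map $\tau$ below appears in his work
\cite{Bo}. Arguments by cyclic order are classical for Sturmian orbits
\cite{BS} and contracted rotations \cite{LN}. The count $q+1$ was
observed in examples in \cite{FLO}. What we add is the direct route
from \eqref{tw} to $\tau$, and the use of the gaps of $P$ in place of
a hypothesis on the orbit of $c$.

\medskip
\noindent{\bf Contents of the sections}
\medskip

Section 2 gives the criterion for analyticity, and Section 3 proves
Theorem \ref{main}. Section 4, which the proof does not need, contains
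an example and remarks on the hypotheses.

\section{Optimal words and analyticity}

Fix a calibrated subaction $V$. Given $w\in\Sigma$ and $x\in U$, put
$x_0=x$ and $x_{n+1}=\psi_{w_n}(x_n)$. For $x,y\in U$ let
\begin{equation}\label{delta}
\Delta_w(x,y)=\sum_{n\ge0}\big[A_{w_n}(y_n)-A_{w_n}(x_n)\big].
\end{equation}
The $n$-th term has modulus at most $L\lambda^n|y-x|$. So the series
converges uniformly, and $\Delta_w(x,\cdot)$ is holomorphic on $U$.
Clearly $\Delta_w(y,x)=-\Delta_w(x,y)$.

We say that $w$ is \emph{optimal for} $x\in I$ if the branch $w_n$ is
optimal at $x_n$ for every $n$. Each $x$ has an optimal word, obtained
by choosing one letter at a time.

\begin{lem}\label{series}
Let $w\in\Sigma$ and $x,y\in I$.

i) Every involution kernel satisfies $W(w,y)-W(w,x)=\Delta_w(x,y)$.

ii) If $w$ is optimal for $x$, then $V(y)-V(x)\ge\Delta_w(x,y)$. If it
is optimal for $y$, then $V(y)-V(x)\le\Delta_w(x,y)$.

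iii) If $w$ is optimal for all points of an interval $J$, then $V$
coincides on $\overline J$ with a function holomorphic on $U$.
\end{lem}

\begin{proof}
Let $S_N$ be the sum of the first $N$ terms of \eqref{delta}. Applying
\eqref{ker} $N$ times,
\[
W(w,y)-W(w,x)=S_N+W(\sigma^Nw,y_N)-W(\sigma^Nw,x_N).
\]
By \eqref{cal} we have $V(y_n)\ge A_{w_n}(y_n)+V(y_{n+1})$. If $w$ is
optimal for $x$, the same relation holds with equality for the points
$x_n$, and hence
\[
V(y)-V(x)\ge S_N+V(y_N)-V(x_N).
\]
Now $|y_N-x_N|\le\lambda^N$, and $W$ and $V$ are uniformly continuous.
Letting $N\to\infty$ gives i) and the first half of ii). Exchanging $x$
and $y$ gives the second half. In iii), fix $x\in J$. By ii),
$V=V(x)+\Delta_w(x,\cdot)$ on $J$, and by continuity on $\overline J$.
\end{proof}

\section{The subaction is piecewise analytic}

In this section we assume a) and b).

\begin{lem}\label{mono}
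The function $D=B_1-B_0$ is non-increasing.
\end{lem}

\begin{proof}
Let $x<y$. Take $u$ optimal for $\psi_1(y)$ and $v$ optimal for
$\psi_0(x)$. By \eqref{delta},
$\Delta_{iw}(x,y)=A_i(y)-A_i(x)+\Delta_w(\psi_i(x),\psi_i(y))$ for
every letter $i$ and word $w$. Therefore
\[
B_1(y)-B_1(x)\le\Delta_{1u}(x,y)\le\Delta_{0v}(x,y)\le B_0(y)-B_0(x).
\]
The outer inequalities come from Lemma \ref{series} ii). The middle one
is \eqref{tw} for the words $0v<1u$, by Lemma \ref{series} i).
\end{proof}

Call $c\in(0,1)$ a \emph{turning point} if $D>0$ on $[0,c)$ and $D<0$
on $(c,1]$. When there is one, each $x\ne c$ has exactly one optimal
branch, and this branch sends $x$ to
\[
\tau(x)=\begin{cases}\psi_1(x),&x<c,\\ \psi_0(x),&x>c.\end{cases}
\]
We leave $\tau(c)$ undefined. The map $\tau$ takes values in $(0,1)$,
and $f(\tau(x))=x$ for $x\in(0,1)\setminus\{c\}$.

\begin{lem}\label{gaps}
Let $c$ be a turning point. If $x\in(0,1)$ and $\tau^n(x)=c$ for some
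$n\ge0$, then $x\in\{c,f(c),\dots,f^{q-1}(c)\}$.
\end{lem}

\begin{proof}
We have $x=f^n(c)$, which settles the case $c\in P$. Suppose that
$c\notin P$. We show that $n<q$.

By \eqref{cal}, $V(f(p))-V(p)\ge A(p)$ for $p\in P$. Both sides have
sum zero over $P$, so all these inequalities are equalities. Thus the
branch taking $f(p)$ to $p$ is optimal, that is, $\tau(f(p))=p$. Hence
$\tau$ acts on $P$ as a cycle of length $q$.

Glue $0$ to $1$ to form a circle $S$. Since $\tau(0)=a=\tau(1)$, the map
$\tau$ is an orientation-preserving embedding of the arc
$S\setminus\{c\}$ into $S$. So it preserves the cyclic order. It also
shortens every subarc. For $p\in P$, let $G_p$ be the gap (component of
$S\setminus P$) which starts at $p$. As $\tau$ preserves both $P$ and
the cyclic order,
\[
\tau(G_p\setminus\{c\})\subset G_{\tau(p)} .
\]
So an orbit outside $P$, for as long as it is defined, is in its
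initial gap exactly at the times divisible by $q$.

Let $G=(p,p')$ be the gap containing $c$. The first $q-1$ images of the
arcs $[p,c)$ and $(c,p']$ miss $G$, so $\tau^q$ is defined and
continuous on each of these arcs. It fixes $p$ and $p'$, preserves
orientation and shortens arcs. Therefore it maps each of the two arcs
into itself.

If $n\ge q$, then $z=\tau^{n-q}(x)$ lies in $G\setminus\{c\}$, hence in
one of the two arcs. Then so does $\tau^q(z)=c$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that there is a turning point $c$, and let $J$ be a component
of $(0,1)\setminus\{c,\dots,f^{q-1}(c)\}$. By Lemma \ref{gaps}, no point
of $J$ ever reaches $c$. By induction, each $\tau^n(J)$ is an interval
lying on one side of $c$, so a single branch $w_n$ is optimal on it.
The word $w_0w_1\ldots$ is optimal for all points of $J$, and
Lemma \ref{series} iii) applies.

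Suppose that there is no turning point. Being continuous and monotone,
$D$ then vanishes on an interval of positive length or does not take
both signs. In either case there is $\ell>0$ such that, on each
interval $J$ of length at most $\ell$, a single branch is optimal. The
image of $J$ by this branch again has length at most $\ell$, so a
single word is optimal for all points of $J$. By Lemma \ref{series}
iii) and the identity theorem, $V$ coincides on all of $I$ with one
function holomorphic on $U$, and any $c$ will do.
\end{proof}

\section{An example and remarks on the hypotheses}

The following example attains the bound $q+1$, with $q=2$. It also
shows that piecewise analyticity does not force the turning point to be
eventually periodic. Other quadratic examples are in \cite{LOT} and
\cite{FLO}.

\begin{example}\label{ex}
Let $f(x)=2x \pmod 1$, fix $c\in(\frac13,\frac12)$, and take
\[
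A(x)=-9x^2+(8c+5)x-4c .
\]
The function $W(w,y)=\Delta_w(0,y)$ is an involution kernel, and
summing \eqref{delta} gives
\[
\partial_yW(w,y)=8c+5-6y-6\sum_{k\ge0}2^{-k}w_k .
\]
This is non-increasing in $w$, so $A$ is weakly twist. The same
computation works for every concave quadratic.

Write $t_+=\max(t,0)$ and $Q(x)=-3x^2+(8c-3)x$, and put
\[
V(x)=Q(x)+4(x-c)_++2(x-2c)_+ .
\]
Substitution gives
\[
B_0(x)=Q(x)+4(x-c)+2(x-2c)_+,\qquad B_1(x)=Q(x)+(x+1-4c)_+ .
\]
Since $1-4c<-c$, we have $V=B_1>B_0$ on $[0,c)$ and $V=B_0>B_1$ on
$(c,1]$. Thus \eqref{cal} holds. It follows that $A\le V\circ f-V$, so
$m(A)\le0$. As $A(\frac13)+A(\frac23)=0$, we get $m(A)=0$, and the orbit
$\{\frac13,\frac23\}$ is maximizing. The calibrated subaction $V$ has
exactly three pieces, with corners at $c$ and $f(c)$. For irrational
$c$, the turning point is not eventually periodic.
\end{example}

\begin{rem}\label{strict}
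Inequality \eqref{tw} cannot be strict for all pairs of words. Take
$x=0$, $y=1$ and the word $1000\ldots$. The intervals $[x_n,y_n]$,
$n\ge1$, are $[a,1],\psi_0([a,1]),\psi_0^2([a,1]),\dots$, and they tile
$(0,1]$. So \eqref{delta} telescopes:
\[
\Delta_{1000\ldots}(0,1)=A_1(1)-A_1(0)+A_0(1)-A_0(0).
\]
For the word $0111\ldots$ the intervals are
$[0,a],\psi_1([0,a]),\dots$. They tile $[0,1)$, and the sum has the same
value. By Lemma \ref{series} i), equality holds in \eqref{tw} for these
two words.
\end{rem}

\begin{rem}\label{rev}
Theorem \ref{main} remains true if $\Sigma$ is ordered by declaring
$1<0$. The proof of Lemma \ref{mono}, with the letters exchanged, then
shows that $D$ is non-decreasing. The only new case is that $D<0$ on
$[0,c)$ and $D>0$ on $(c,1]$ for some $c\in(0,1)$. These two intervals
are mapped into themselves by $\psi_0$ and $\psi_1$ respectively. So the
words $000\ldots$ and $111\ldots$ are optimal on them, and $V$ has at
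most two pieces.
\end{rem}

\begin{rem}
The twist condition served only to determine the signs of $D$. For the
doubling map of the circle, Bousch's Sturmian condition says that both
preimages are optimal at exactly one point of the circle. In that
setting $D(0)=-D(1)$, so $D$ either has no zero in $(0,1)$, or has a
single zero, at which it changes sign. Section 3 and Remark \ref{rev}
cover these cases. Hence, for analytic potentials and subactions on the
circle, the Sturmian condition can replace a). It holds, for example,
for all the potentials $\cos2\pi(x-\omega)$ (see \cite{Bo}, \cite{Ga}).
\end{rem}

\begin{thebibliography}{CLO}

\bibitem[BLT]{BLT} A. Baraviera, A. O. Lopes and Ph. Thieullen,
A large deviation principle for equilibrium states of H\"older
potentials: the zero temperature case,
\emph{Stoch. Dyn.} 6 (2006), 77--96.

\bibitem[Bo]{Bo} T. Bousch, Le poisson n'a pas d'ar\^etes,
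\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36 (2000), 489--508.

\bibitem[BS]{BS} S. Bullett and P. Sentenac, Ordered orbits of the
shift, square roots, and the devil's staircase,
\emph{Math. Proc. Cambridge Philos. Soc.} 115 (1994), 451--481.

\bibitem[CLO]{CLO} G. Contreras, A. O. Lopes and E. R. Oliveira,
Ergodic Transport Theory, periodic maximizing probabilities and the
twist condition, arXiv:1103.0816.

\bibitem[CLT]{CLT} G. Contreras, A. O. Lopes and Ph. Thieullen,
Lyapunov minimizing measures for expanding maps of the circle,
\emph{Ergodic Theory Dynam. Systems} 21 (2001), 1379--1409.

\bibitem[FLO]{FLO} H. H. Ferreira, A. O. Lopes and E. R. Oliveira,
Explicit examples in Ergodic Optimization, arXiv:1809.03900.

\bibitem[Ga]{Ga} R. Gao, Regularity of calibrated sub-actions for
circle expanding maps and Sturmian optimization, arXiv:2105.10767.

\bibitem[LN]{LN} M. Laurent and A. Nogueira, Rotation number of
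interval contracted rotations, arXiv:1704.05130.

\bibitem[LOS]{LOS} A. O. Lopes, E. R. Oliveira and D. Smania,
Ergodic transport theory and piecewise analytic subactions for analytic
dynamics, \emph{Bull. Braz. Math. Soc.} 43 (2012), 467--512;
arXiv:1205.5758.

\bibitem[LOT]{LOT} A. O. Lopes, E. R. Oliveira and Ph. Thieullen,
The dual potential, the involution kernel and transport in ergodic
optimization, arXiv:1111.0281.

\end{thebibliography}

\end{document}
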